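\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Folds outside the Event Horizon: A Sharp Charge Threshold for
Self-Gravitating Axionic Dyons with a Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static spherically symmetric dyons in the Einstein--Maxwell--axion
model with a quadratic axion potential and a positive cosmological constant
$\Lambda$, keeping the full backreaction. A fold is a minimum of the
gravitational potential that lies between a barrier and a maximum. In this
model folds were previously found around naked singularities, with the axion
treated as a test field. We prove that for all positive values of $\Lambda$,
of the axion mass $m_{\rm A}$ and of the coupling $1/\Psi_0$, there are black
holes, regular on both horizons, with a fold outside the event horizon. When
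$\Lambda\le m_{\rm A}^2\Psi_0^2$, such a black hole with a given ratio of the
electric to the magnetic charge exists if and only if this ratio exceeds an
explicit critical value, which lies between $2$ and $2\sqrt2$. For a heavy
axion we find the two critical masses that bound the fold regime. We also
show that a regular axion profile is monotonic, and that a double electric
layer forces the axion to diverge on the cosmological horizon.
\end{abstract}

\maketitle

\section{Introduction}

The cosmological constant is usually associated with the largest scales, but
it also takes part in the balance of forces around a compact charged body.
The axion, a candidate for the dark matter, enters the same balance through
its coupling to the electromagnetic field~\cite{Sikivie,Wilczek}. A magnetic
monopole displaces the axion from its vacuum value, and the displaced axion
redistributes the electric charge~\cite{Witten,FP}. Gravitating dyons of this
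kind were introduced by Lee and Weinberg~\cite{LW} and have been studied in
several settings since then (see, e.g.,~\cite{BZ,KT,ZDT}).

Balakin and Groshev~\cite{BG} drew attention to the \emph{folds} in the
gravitational potential of a dyon with $\Lambda>0$. They fixed the
Reissner--Nordstr\"om--de Sitter metric and showed that a fold appears when
the mass lies between two critical values. In that interval there is no event
horizon, so the fold surrounds a naked singularity. They treated the axion
and the electric field as test fields, and reported numerically that both
inherit the fold, with the electric field changing sign twice.

The bottom of a fold is a stable static sphere, on which a neutral particle
can stay at rest. Wei, Zhang, Liu and Mann~\cite{Wei} found such spheres
outside the dyonic black holes of quasi-topological electromagnetism, a
nonlinear electrodynamics solved exactly by Liu, Mai, Li and L\"u~\cite{Liu}.
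Other examples occur in massive gravity and in hairy Schwarzschild
metrics~\cite{Yerra,Afshar}. Song~\cite{Song} showed that in the
asymptotically flat case they require a violation of the strong energy
condition, and proposed to look for realizations with scalar fields. These
works give examples and general necessary conditions. They do not decide
whether, or when, the axion model admits folds outside a black hole.

Our goal is to answer this question for the model of~\cite{BG} without the
test-field approximation. We prove that the gravity of the axion produces
folds outside regular event horizons for \emph{all} positive $\Lambda$,
$m_{\rm A}$ and $\Psi_0$. For $\Lambda\le m_{\rm A}^2\Psi_0^2$ we obtain a
necessary and sufficient condition on the ratio of the charges. All the
arguments are analytic.

Section~\ref{s2} contains the master equations. In Section~\ref{s3} we
introduce the critical charge ratio, describe the field profiles and
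construct the black holes. Section~\ref{s4} is devoted to the folds, and its
last subsection states the main theorem. Section~\ref{s5} is a discussion.

\section{Description of the Self-Gravitating Axionic Dyon}\label{s2}

\subsection{The Action Functional and the Static Ansatz}

In the conventions of~\cite{BG}, the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left\{\frac{R+2\Lambda}{2\kappa}
+\frac14F^{mn}\left(F_{mn}+\phi F^*_{mn}\right)
+\frac12\Psi_0^2\left(m_{\rm A}^2\phi^2-\nabla_m\phi\nabla^m\phi\right)\right\}.
\end{equation}
We use units with $c=\hbar=1$ and $\kappa=2$, and take
$\Lambda,m_{\rm A},\Psi_0>0$. The metric is
\begin{equation}\label{metric}
ds^2=\sigma^2N\,dt^2-\frac{dr^2}{N}-r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\qquad g_{00}=\sigma^2N ,
\end{equation}
where $\sigma$, $N$ and $\phi$ depend on $r$ only. For a magnetic charge
$Q_{\rm m}\neq0$, the Maxwell equations give the radial electric field
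$q(r)/r^2$, with $q=K-Q_{\rm m}\phi$. The constant $K$ is the electric charge
that is measured where the axion takes its vacuum value. We use $q$ in place
of $\phi$. Since $(q,K)\to(-q,-K)$ is a symmetry of the equations below, we
assume $K\ge0$.

\subsection{Guiding Parameters and Master Equations}

From now on $r$, $q$ and $K$ are measured in units of
$\ell=(|Q_{\rm m}|/m_{\rm A}\Psi_0)^{1/2}$. The guiding parameters are
\begin{equation}
\lambda=\frac{\Lambda}{m_{\rm A}^2\Psi_0^2},\qquad
Q=\frac{|Q_{\rm m}|}{\ell}=\sqrt{|Q_{\rm m}|m_{\rm A}\Psi_0},\qquad
\chi=\frac KQ,\qquad \varepsilon=\frac{\Psi_0^2}{Q^2}.
\end{equation}
The theory fixes $\lambda$ and $\Psi_0$, while $Q$ and the charge ratio
$\chi$ label its solutions. With $n=rN$, the Einstein and axion equations are
\begin{equation}\label{master}
n'=1-W-\varepsilon rq'^2n,\qquad \sigma'=\varepsilon rq'^2\sigma,\qquad
\varepsilon(\sigma rnq')'=\tfrac12\sigma W_q ,
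\end{equation}
where
\begin{equation}
W(r,q)=\frac{{\cal E}(q)}{r^2}+r^2{\cal V}(q),\qquad
{\cal E}=Q^2+q^2,\qquad {\cal V}=\lambda Q^2+(K-q)^2 .
\end{equation}
A prime is the total derivative, and $W_r$, $W_q$ are partial derivatives.
The angular Einstein equation follows from the Bianchi identity. If one puts
$\sigma=1$ and prescribes $N$, the last equation in (\ref{master}) becomes
the test-field equation of~\cite{BG}.

Put $y=r^4$ and complete the square in $q$:
\begin{equation}
W=W_0(r)+az^2,\qquad a=r^2+r^{-2},\qquad z=q-q_0,\qquad
q_0=\frac{Ky}{1+y},\qquad W_0=Q^2(\lambda r^2+r^{-2})+\frac{K^2}{a}.
\end{equation}
We write $f=1-W_0$ and $v=rq'$. Note that $0\le rq_0'=4Ky/(1+y)^2\le K$.

\subsection{Auxiliary Fluxes and the Definition of the Fold}

Introduce $h=\sigma n$, $j=\varepsilon hv$ and the Komar flux
$k=r^2g_{00}'/2\sigma$. Equations (\ref{master}) give
\begin{equation}\label{constr}
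\frac{2k}{\sigma r}=\frac{rg_{00}'}{\sigma^2}=1-W-N(1-\varepsilon v^2),
\end{equation}
\begin{equation}\label{flux}
h'=\sigma(1-W),\qquad j'=\tfrac12\sigma W_q=\sigma az,\qquad
k'=-\tfrac12\sigma rW_r .
\end{equation}
The last relation is obtained by differentiating
$2k=\sigma r(1-W)-h+j^2/\varepsilon h$. To compare $v$ with a constant $b>0$
we use
\begin{equation}\label{Y}
Y=\varepsilon h(v-b),\qquad Y'=\sigma H,\qquad
H=az+\varepsilon b(W-1)=az(1+\varepsilon bz)-\varepsilon bf .
\end{equation}

A \emph{regular exterior} is a solution of (\ref{master}) that is smooth on a
closed interval $[r_h,r_c]$, with $\sigma>0$, with $N>0$ inside, and with
simple zeros of $N$ at the event horizon $r_h$ and at the cosmological horizon
$r_c$. The functions $h$, $j$ and $Y$ vanish on both horizons. Also
$k(r_h)>0$ and $f(r_h)>0$, since $W<1$ at $r_h$.

The exterior has a \emph{fold} if $g_{00}'$ is negative at some point and
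positive at some larger $r$. As $g_{00}$ vanishes on both horizons, its profile
then contains a barrier, a positive minimum and a maximum, in this order.

\section{On the Features of the Regular Exteriors}\label{s3}

\subsection{The Auxiliary Potential and the Critical Charge Ratio}

The derivative $W_0'$ has the sign of the cubic
\begin{equation}\label{cubic}
{\cal P}(y)=(\lambda y-1)(1+y)^2+\chi^2y(1-y).
\end{equation}
Define the critical ratio by
\begin{equation}\label{chic}
\chi_{\rm c}^2(\lambda)=\inf_{0<y<1}\frac{(1-\lambda y)(1+y)^2}{y(1-y)}
\quad(\lambda\le1),\qquad
\chi_{\rm c}^2(\lambda)=\lambda\,\chi_{\rm c}^2(1/\lambda)\quad(\lambda>1).
\end{equation}
It decreases from $2\sqrt2$ at $\lambda=0$ to $2$ at $\lambda=1$, and it
exceeds $2$ for $\lambda>1$.

Let $\chi>0$. For $\lambda<1$ the cubic is negative at $y=0$ and on
$[1,1/\lambda]$. It has exactly one root beyond $1/\lambda$, because the
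product of the three roots is $1/\lambda$. It takes positive values on $(0,1)$
exactly when $\chi>\chi_{\rm c}$. For $\lambda=1$ we have
${\cal P}=(y-1)[(1+y)^2-\chi^2y]$. For $\lambda>1$ the substitution $y\to1/y$
replaces $(\lambda,\chi^2)$ by $(1/\lambda,\chi^2/\lambda)$. This leaves two
cases.
\begin{itemize}
\item When $\chi>\chi_{\rm c}$, the function $W_0$ has three nondegenerate
critical points $r_-<r_*<r_+$: a minimum, a maximum and a minimum. They do not
depend on $Q$.
\item When $\chi\le\chi_{\rm c}$, there is a radius $r_p$ with $W_0'\le0$ for
$r\le r_p$ and $W_0'>0$ for $r>r_p$. Here $r_p\ge1$ if $\lambda\le1$, and
$r_p<1$ if $\lambda>1$.
\end{itemize}

\subsection{Profiles of the Axion and Electric Fields}\label{prof}

If $K=0$, integration of $(jq)'=jq'+\sigma aq^2\ge0$ over a regular exterior
gives $q=0$. Then $k'$ can change sign only from plus to minus, and there is no
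fold. We assume $K>0$ from now on.

Suppose that $j<0$ on some maximal open interval of a regular exterior. There
$z$ decreases strictly. Since $j$ starts from zero, $z$ is negative arbitrarily
close to the left end, and hence on the whole interval. Then $j$ decreases and
cannot return to zero at the right end, which is impossible. Thus $j\ge0$. At
an interior zero of $j$ we would have $z=0$ and $j''=-\sigma aq_0'<0$, which is
also impossible. So $j>0$ inside, $z(r_h)\ge0\ge z(r_c)$, and
\begin{equation}\label{mono}
q'>0\ \text{ on }(r_h,r_c),\qquad 0<q_0(r_h)\le q\le q_0(r_c)<K .
\end{equation}

Now consider any solution of the axion equation on an interval where $N>0$,
with or without backreaction. Wherever $q\le0$ we have $z<0$, so $j'<0$.
Therefore, to the right of a zero of $q$ at which $q'\le0$, both $q$ and $j$
stay negative and decrease. In the same way, a zero at which $q'\ge0$ has no
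other zero to its left. So $q$ has at most two zeros.

If there are two, then beyond the second one $q'=j/\varepsilon rh$, with $j$
negative and bounded away from zero. Near a cosmological horizon
$h=O(r_c-r)$, so $q\to-\infty$ at least logarithmically. Hence the double
electric layer reported in~\cite{BG} cannot be combined with a finite value of
the axion on the cosmological horizon.

\subsection{Existence of Regular Exteriors}\label{exist}

We solve the first equation in (\ref{master}) for an arbitrary profile and
then optimize the profile. Reduced functionals of this type are standard for
hairy black holes (see, e.g.,~\cite{HS}); here the positivity of $N$ and the
two horizons need a separate treatment.

Fix $r_h$ with $f(r_h)>0$, and let $\bar r$ be the largest zero of $f$. For $q$
in the Sobolev space $H^1(r_h,R)$, let $n[q]$ solve the first equation in
(\ref{master}) with $n(r_h)=0$. Call $q$ \emph{admissible} if $n[q]>0$ on
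$(r_h,R]$. We prove the following.

\medskip\noindent
\textbf{Statement 1.} \emph{If $q_0$ is admissible on $[r_h,\bar r]$, there is
a regular exterior with the event horizon $r_h$.}
\medskip

For an admissible profile,
\begin{equation}\label{apriori}
n\le n_0(r)\equiv\int_{r_h}^rf\,ds,\qquad
\varepsilon\int_{r_h}^Rrq'^2n\,dr\le R .
\end{equation}
Since $n_0\to-\infty$, the values of $R$ that have an admissible profile have a
finite supremum $r_c$, and $r_c>\bar r$. Truncating $q$ to $[0,K]$ does not
decrease $n$. Below, $C$ denotes constants that may change from line to line.

\subsubsection{Points That Can Be Reached}

For each $r_1>r_h$ there is $c_0>0$ such that every point $(r,q_0(r)+Z)$ with
$r\ge r_1$ and $W\le1$ is the end of an admissible profile with $n(r)\ge c_0$.

Indeed, such a point has $Z^2\le f/a$ and $r\le\bar r$. Follow $q_0$ up to
$r-\eta$, with $\eta$ small and fixed, and then let $z$ run linearly from $0$
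to $Z$. Let $L$ be a Lipschitz constant of $f/a$ on $[r_h,\bar r]$. At the
distance $s\le\eta$ from the end we have $(1-W)/a\ge(Z^2/\eta-L)s$. If
$Z^2\ge L\eta$, this is nonnegative, so $n\ge e^{-C/\eta}n(r-\eta)$ on the last
piece. If $Z^2<L\eta$, then $\int rq'^2dr\le C$ and $1-W\ge-C\eta$ on that
piece, so $n\ge e^{-C}n(r-\eta)-C\eta^2$. For small $\eta$ both bounds are
uniformly positive.

\subsubsection{The Optimal Profile}

Fix $R\in(\bar r,r_c)$ and let $n_{\max}(R)$ be the supremum of $n[q](R)$ over
admissible profiles. Take a maximizing sequence $q_i$ with values in $[0,K]$,
and put $n_i=n[q_i]$. Choose $r_h<r_1<\bar r<r_2<R$ and a number
\[
0<c_1<\min\Big\{\frac{c_0}{2},\ \int_{r_2}^R|f|\,dr\Big\}.
\]
On $[\bar r,R]$ we have $n_i'\le f\le0$, so $n_i(r_2)>c_1$.

We claim that $n_i>c_1$ on $[r_1,r_2]$ for large $i$. Otherwise, let $s$ be the
last point of this interval where $n_i=c_1$. There $W\le1$, since $n_i$
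decreases strictly where $W>1$. Replace $q_i$ on $[r_h,s]$ by a profile that
reaches the same point with $n\ge c_0$. This raises $n_i(R)$ by at least
$c_1\exp(-\varepsilon\int_s^Rrq_i'^2dr)$. On $[s,R]$ we have
$n_i\ge\min\{c_1,n_i(R)\}$, so by (\ref{apriori}) the gain is bounded below
independently of $i$. This is impossible for a maximizing sequence.

Hence $q_i$ is bounded in $H^1(r_1,R)$ for every $r_1>r_h$. Along a subsequence,
$q_i\to q$ weakly in these spaces and locally uniformly. Since $n_i-r$ is
monotonic, we may also assume that $n_i\to\tilde n>0$ pointwise.

Let $n$ solve the first equation in (\ref{master}) on $[r_1,R]$ for the profile
$q$, with $n(r_1)=\tilde n(r_1)$. Then
\[
(n-n_i)'+\varepsilon rq'^2(n-n_i)\ge
W(r,q_i)-W(r,q)+2\varepsilon rn_iq'(q_i'-q').
\]
The right side tends weakly to zero, so $n\ge\tilde n$. On the other hand, any
profile on $[r_1,R]$ that starts at $q(r_1)$ and keeps $n$ positive can be
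attached to $q_i|_{[r_h,r_1]}$ after a shift that tends to zero. So none of
them gives more than $n_{\max}(R)$ at $R$, and $q$ is optimal among them.
Moreover $n=\tilde n$, since a strict inequality at an intermediate point would
give $n(R)>n_{\max}(R)$.

The first variation
\[
\delta n(R)=-\frac1{\sigma(R)}\int\sigma
\left(W_q\,\delta q+2\varepsilon rnq'\delta q'\right)dr
\]
must vanish. Thus $(q,n,\sigma)$ solves (\ref{master}) on $(r_h,R]$, with
$j(R)=0$.

\subsubsection{The Two Horizons}

Let $R\to r_c$ and normalize $\sigma$ at a fixed point. The bound $n\ge c_1$ is
uniform in $R$ on compact subintervals of $(r_h,r_c)$. On them (\ref{apriori})
bounds $\sigma$ and $1/\sigma$, and (\ref{flux}) with $0\le q\le K$ then bounds
$j$, $q'$ and $q''$. A subsequence converges to a solution on $(r_h,r_c)$ with
$0<n\le n_0$ and $0\le q\le K$.

For $r\ge r_2$ we have $|j'|\le-Ch'$, and $j(R)=0<h(R)$. Hence $|j|\le Ch$, so
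$v$, $\sigma$ and $n'$ are uniformly bounded there. Also $n_{\max}(R)\to0$, for
otherwise a constant continuation of $q$ would be admissible beyond $r_c$.
Therefore $n$ and $j$ vanish at $r_c$. Since $W>1$ there, the zero of $n$ is
simple and $v$ has a finite limit.

Near $r_h$ the increasing function $\sigma$ is bounded, so $h=O(r-r_h)$ and $j$
has a limit. This limit is zero, as otherwise $q$ would be unbounded. The
argument leading to (\ref{mono}) now applies, so $q$ has a limit at $r_h$ with
$z(r_h)\ge0$. Since $h>0$, we have $W\le1$ at $r_h$.

Suppose that $W=1$ there. Then $az^2=f>0$, and (\ref{flux}) gives $v\to\infty$.
So $W'=W_r+2azv/r>0$ near $r_h$, whence $W>1$ and $h'<0$. This contradicts
$h>0$. Thus $W<1$ at $r_h$, $v$ has a finite limit, $\sigma(r_h)>0$, and the
zero of $N$ is simple.

Finally, near either horizon $\varepsilon v$ is the ratio of the mean values of
$\sigma az$ and $\sigma(1-W)$ over the segment from the horizon to $r$. So $v$
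is as differentiable as $q$ and $\sigma$, and smoothness follows by induction.
This proves Statement~1.

\subsection{Comparison with an Explicit Metric}\label{comp}

Put $N_0=n_0/r$. Take $r_h<R_1<R_2$ and $b\ge2K$, and let
$\nu=\max_{[r_h,R_1]}n_0$. Assume that
\begin{equation}\label{hyp}
\begin{gathered}
4\varepsilon b\,[q_0(R_2)-q_0(r_h)]\le1,\qquad
8\varepsilon r(f/a)'\le1\ \text{ on }[r_h,R_2],\\
n_0(R_2)<\frac{b^2(R_2-R_1)^3}{24R_2^2},\qquad
\varepsilon\nu\le(R_1-r_h)^2 .
\end{gathered}
\end{equation}

\noindent
\textbf{Statement 2.} \emph{Every regular exterior with the event horizon $r_h$
satisfies, on $I=[r_h,\min\{r_c,R_1\}]$,}
\begin{equation}\label{est}
z^2\le C\varepsilon\nu,\qquad |n-n_0|\le C\varepsilon\nu(r-r_h),\qquad
\left|\sigma^{-2}g_{00}'-N_0'\right|\le C\varepsilon\nu .
\end{equation}
\emph{The constant depends only on upper bounds for $\varepsilon$, $b$, $R_2$
and $1/r_h$. The second estimate also holds for $n[q_0]$ on $[r_h,R_1]$, as long
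as $n[q_0]$ is positive.}
\medskip

First we show that $v\le b$ on $I$. Otherwise there is a maximal interval where
$Y>0$, starting at some $r_1<R_1$, and $H(r_1)\ge0$. On this interval, up to
$R_2$, we have $rz'\ge b/2$. By (\ref{mono}) and (\ref{hyp}) we also have
$1+2\varepsilon bz\ge1/2$. Hence
\[
r(H/a)'=(1+2\varepsilon bz)\,rz'-\varepsilon b\,r(f/a)'\ge b/8 .
\]
So $Y$ increases, and the interval extends beyond $R_2$. Since $a\ge2$ and
$z'\ge b/2R_2$ on $[R_1,R_2]$,
\[
0<n(R_2)\le n_0(R_2)-\int_{R_1}^{R_2}az^2dr
\le n_0(R_2)-\frac{b^2(R_2-R_1)^3}{24R_2^2}<0,
\]
a contradiction.

Normalize $\sigma(r_h)=1$. On $I$ we now have $1\le\sigma\le C$, $|z'|\le C$ and
$0\le j\le C\varepsilon\nu$. Hence $|\int\sigma az\,dr|\le C\varepsilon\nu$ over
every subinterval. If $z=Z$ at some point, then $z/Z\ge1/2$ on a subinterval of
length at least $C^{-1}\min\{|Z|,R_1-r_h\}$. (When $r_c<R_1$, we use here that
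$z$ has a zero in $I$.) Thus $|Z|\min\{|Z|,R_1-r_h\}\le C\varepsilon\nu$, and the
last condition in (\ref{hyp}) gives the first estimate.

The other two follow from $n'-n_0'=-az^2-\varepsilon Nv^2$, from (\ref{constr})
and from $rN_0'=f-N_0$. For $n[q_0]$ one has $z=0$ and $v\le K$ directly.

\section{Analysis of the Folds in the Gravitational Potential}\label{s4}

\subsection{The Case $\chi>\chi_{\rm c}$: Existence of Folds}\label{above}

Fix $\lambda$, $\Psi_0$ and $\chi>\chi_{\rm c}(\lambda)$. The function $W_0$ is
proportional to $Q^2$, so $\gamma=-W_0''(r_*)/2W_0(r_*)>0$ does not depend on
$Q$. For small $\delta>0$, choose $Q$ so that $W_0(r_*)=1+\gamma\delta^2$. As
$\delta\to0$, the parameters $Q$ and $\varepsilon$ have finite positive limits.

Write $r=r_*+\delta\xi$, and place $r_h$, $R_1$, $R_2$ at $\xi=-3$, $2$, $3$. On
$[r_h,R_2]$,
\begin{equation}
f=\gamma\delta^2(\xi^2-1)+O(\delta^3),\qquad f'=O(\delta),\qquad
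n_0=\gamma\delta^2(r-r_h)\left[\frac{\xi^2-3\xi+6}{3}+O(\delta)\right].
\end{equation}
So for small $\delta$ we have $f(r_h)>0$, $n_0\ge\gamma\delta^2(r-r_h)$,
$\nu=O(\delta^3)$ and $n_0(R_2)=12\gamma\delta^3+O(\delta^4)$. Take a fixed
$b>2K$ with $b^2>288\gamma r_*^2$. All the conditions (\ref{hyp}) then hold for
small $\delta$.

By Statement~2, $n[q_0]$ is positive on $(r_h,R_1]$. Since $f(R_1)>0$ and $W_0$
has no maximum beyond $r_*$, we have $f>0$ on $[R_1,\bar r)$. So $q_0$ is
admissible up to $\bar r$, and Statement~1 provides a regular exterior. For it,
(\ref{est}) gives $r_c>R_1$ and
\begin{equation}
\frac{rg_{00}'}{\sigma^2}=\gamma\delta^2(\xi^2-1)+O(\delta^3),\qquad
-3\le\xi\le2 .
\end{equation}
This is negative at $\xi=0$ and positive at $\xi=2$, so there is a fold. For
small $\delta$ all the inequalities used are strict, and they persist under
small changes of $Q$, $K$ and $r_h$.

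\subsection{The Subcritical Case: Absence of Folds}\label{below}

We now exclude folds, for every $\varepsilon>0$, in the two ranges
\[
\text{(A)}\quad\lambda\le1,\ \ \chi\le\chi_{\rm c}(\lambda);\qquad\qquad
\text{(B)}\quad\lambda>1,\ \ \chi\le2 .
\]
In both, $W_0$ has a single minimum $r_p$. Put $y_p=r_p^4$ and $p=y_p/(1+y_p)$,
so that $q_0(r_p)=Kp$. Then $p\ge1/2$ in (A) and $p<1/2$ in (B). We represent
the solution as a trajectory in the plane $(\tau,q)$, where $\tau=\ln r$. Its
slope is $v$.

\subsubsection{The Inner Zone}

Define
\[
\beta(q)=Kp(3-2p)-(2p-1)q,\qquad
\Pi(q)={\cal E}-\beta q=Q^2-Kp(3-2p)q+2pq^2 .
\]
The condition ${\cal P}(y_p)=0$ reads $Q^2=\lambda Q^2y_p+K^2p(1-2p)$. With it,
direct expansion gives $y_p[{\cal V}-\beta(K-q)]=\Pi$, and therefore
\begin{equation}\label{key}
rW_r+\beta(q)W_q=\frac2{r^2}\,\Pi(q)\left(\frac y{y_p}-1\right).
\end{equation}
For $q=q_0(r)$ the left side is $rW_0'$. Hence $\Pi\ge0$ on $[0,K]$.

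In (A), the function $\beta$ is nonincreasing and positive on $[0,K]$. By
(\ref{flux}), (\ref{mono}) and (\ref{key}), for $r\le r_p$,
\[
(k-\beta j)'=-\tfrac12\sigma(rW_r+\beta W_q)+(2p-1)q'j\ge0 .
\]

In (B), we use instead the constant $\beta_p=\beta(Kp)=4Kp(1-p)\le2Q$. The
expression $\tfrac12r^2(rW_r+\beta_pW_q)$ is affine in $y$. At $y=0$ it equals
$\beta_pq-Q^2-q^2\le0$. At $y=y_p$ it equals $(2p-1)(1+y_p)(q-Kp)^2\le0$, by
(\ref{key}). So $(k-\beta_pj)'\ge0$ for $r\le r_p$.

Since $k(r_h)>0$, $j(r_h)=0$ and $j\ge0$, in both ranges
\begin{equation}\label{inner}
k>0\quad\text{at all points of the exterior with }r\le r_p .
\end{equation}

\subsubsection{The Slope Required by a Fold}

Suppose that there is a fold. Then $k$ has a negative local minimum at an
interior point $r_1$, and $r_1>r_p$ by (\ref{inner}). We mark values at this
point with the index $1$. The derivative $k'$ has the sign of $T(q)-\tau$, where
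\[
T(q)=\frac14\ln\frac{\cal E}{\cal V},\qquad
2T_q=\frac q{\cal E}+\frac{K-q}{\cal V}>0,\qquad
2T_{qq}=\frac1{\cal E}-\frac1{\cal V}
-2\left[\frac{q^2}{{\cal E}^2}-\frac{(K-q)^2}{{\cal V}^2}\right].
\]
Let $\Gamma$ be the curve $\tau=T(q)$, on which $W_r=0$ and
$y={\cal E}/{\cal V}$. It passes through $(\tau_p,Kp)$ and $(\tau_1,q_1)$. At the
minimum of $k$ we must have
\begin{equation}\label{slope}
v_1\ge b\equiv\frac1{T_q(q_1)}=\frac{2{\cal E}(q_1)}{q_1+y_1(K-q_1)} .
\end{equation}
We use this $b$ in (\ref{Y}), so that $Y(r_1)\ge0$.

The derivative $W_r$ decreases with $q$ on $[0,K]$, and it equals $W_0'$ at
$q=q_0$. So on $\Gamma$ we have $z>0$ for $\tau>\tau_p$. There this is
equivalent to $y(K-q)<q$, that is, to $(K-q)/{\cal V}<q/{\cal E}$. Two
consequences follow.

First, $T_{qq}\le0$ for $\tau\ge\max\{0,\tau_p\}$, so there $\Gamma$ is the graph
of a convex function of $\tau$. Second,
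\begin{equation}\label{bK}
b>{\cal E}(q_1)/q_1\ge K .
\end{equation}
In (B) the last step holds because ${\cal E}\ge2Qq$. In (A), the inequality
$\Pi(K/2)\ge0$ gives $Q^2\ge K^2p(1-p)\ge q_1(K-q_1)$, since $q_1>Kp\ge K/2$.

\subsubsection{Monotonicity along the Tangent Line}

Let ${\cal L}$ be the line $q=q_1+b(\tau-\tau_1)$, tangent to $\Gamma$. By
(\ref{bK}), $z$ increases along it. Let ${\cal L}^+$ be the segment where
$z\ge0$ and $q\le K$. We show that along ${\cal L}^+$:
\begin{itemize}
\item[(i)] $az$ is nondecreasing;
\item[(ii)] $dH/d\tau>0$ for $\tau>\tau_p$;
\item[(iii)] $H$ is nondecreasing everywhere if $\varepsilon b^2\le1$.
\end{itemize}
Property (ii) follows from (i), from $W_0'>0$ and from the last form of $H$ in
(\ref{Y}).

In (A), convexity places ${\cal L}$ on or below $\Gamma$ at $\tau_p$. So
${\cal L}^+$ lies in $\tau\ge\tau_p\ge0$, where $a$ increases. This gives (i),
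and (iii) then follows from (ii). It remains to treat (B).

For (i), put $x=2q/K-1$, $w=(1-y)/(1+y)=-\tanh2\tau$ and $B=b/K>1$. Along
${\cal L}$,
\[
z=\frac K2(x+w),\qquad \frac{d(az)}{d\tau}=aK(B-1-xw).
\]
Since $x+w\ge0$ and $xw<1$, we need only consider $x,w>0$ and $B<2$. Let
$\zeta=\artanh x_1-2\tau_1$, which is positive because $z_1>0$. From
(\ref{slope}) and $Q\ge K/2$,
\begin{equation}\label{B}
B\ge\frac{(1+w_1)(1+x_1+x_1^2/2)}{1+x_1w_1}
=(1+\tanh\zeta)\left[1+\frac{x_1^2}{2(1+x_1)}\right].
\end{equation}
On ${\cal L}$ we have $w=\tanh(\zeta+d-x/B)$, with $d=x_1/B-\artanh x_1$. If
$x_1\ge0$, then $d\le0$ and $xw\le\tanh\zeta\le B-1$. If $x_1<0$, then
$0<d\le\artanh|x_1|\le|x_1|/\sqrt{1+x_1}$, and
\[
xw\le\tanh\zeta+x\max\{0,d-x/B\}\le\tanh\zeta+\frac{Bd^2}4
\le\tanh\zeta+\frac{x_1^2}{2(1+x_1)}\le B-1 .
\]
This proves (i).

For (iii), it suffices to consider $\tau\le\tau_p<0$. We have
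$H=(1-\varepsilon b^2)az+\varepsilon b(b\,az+W-1)$, and along ${\cal L}$
\[
r^2\frac d{d\tau}(b\,az+W)=b^2-2{\cal E}+y\left[b^2-4b(K-q)+2{\cal V}\right].
\]
The right side is affine in $y$. At $y=1$ it equals
$2[(b-K+q)^2-q^2]+2(\lambda-1)Q^2>0$. So it is enough to show that
$b^2\ge2{\cal E}(q)$.

Let $(\tau_2,q_2)$ be the point of $\Gamma$ with $\tau_2=\min\{\tau_1,0\}$. By
convexity, $q\le q_2$ and $b\ge2{\cal E}(q_2)/D$, where $D=q_2+y_2(K-q_2)$. Since
$y_2\le1$ and $z_2>0$, we have $D\le K$ and $D\le2q_2$. Thus
$D^2\le4Qq_2\le2{\cal E}(q_2)$, and $b^2\ge2{\cal E}(q_2)\ge2{\cal E}(q)$. This
proves (iii).

\subsubsection{Conflict with the Regularity of the Horizons}

Note that $H_q=a(1+2\varepsilon bz)>0$ for $z\ge0$. There are two possibilities.

\emph{The case $H_1\ge0$.} By (ii) and (\ref{slope}), $H>0$ on the trajectory
just to the right of $r_1$. As long as this lasts, $Y$ is positive and
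increasing, so the trajectory lies above ${\cal L}^+$. Then $H$ on the trajectory
is at least its value on ${\cal L}^+$, which exceeds $H_1$. So $H$ never returns
to zero, and $Y(r_c)>0$. This is impossible on a regular horizon.

\emph{The case $H_1<0$.} Since $z_1>0$, we have $W_1<1$. From $k_1<0$ and
(\ref{constr}) we get $\varepsilon v_1^2<1$, and hence $\varepsilon b^2<1$. Also
$f>0$ at $r_h$ and at $r_1$. As $W_0$ has no maximum, $f>0$ on $[r_h,r_1]$.

Move to the left from $r_1$. As long as $H<0$, the function $Y$ is positive and
grows, so the trajectory lies below ${\cal L}$. At its points with $z>0$,
property (iii) gives $H\le H_1<0$. At its points with $z\le0$ we have $z>-K>-b$,
so $1+\varepsilon bz>0$ and $H\le-\varepsilon bf<0$. So $H$ never returns to
zero, and $Y(r_h)>0$. This is again impossible.

Thus no regular exterior in the ranges (A) and (B) has a fold.

\subsection{Critical Masses for a Heavy Axion}

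Let $\chi>\chi_{\rm c}$, and let $\Psi_0\to0$ at fixed $\lambda$, $Q$, $K$ and
$r_h$, with $f(r_h)>0$. Then $m_{\rm A}\Psi_0$ is fixed and $\varepsilon\to0$.
Introduce the auxiliary functions
\begin{equation}
{\cal M}(r)=\frac12\left[r+\frac{Q^2}r-\frac{\lambda Q^2r^3}3
+K^2\int_r^\infty\frac{s^2ds}{1+s^4}\right],\qquad
\tilde{\cal M}={\cal M}-r{\cal M}',
\end{equation}
and the mass parameter $M={\cal M}(r_h)$, in units of $\ell$. They satisfy
\[
2{\cal M}'=f,\qquad 2\tilde{\cal M}'=rW_0',\qquad
N_0=\frac{2({\cal M}-M)}r,\qquad N_0'=\frac{2(M-\tilde{\cal M})}{r^2}.
\]
The metric function $N_0$ is that of the quasi-topological dyon of~\cite{Liu},
with a cosmological term. For $K=0$, the functions ${\cal M}$ and
$\tilde{\cal M}$ reduce to the auxiliary functions of~\cite{BG}. Define
\begin{equation}\label{masses}
M_{\rm c}=\tilde{\cal M}(r_+),\qquad
M_1=\min\Big\{\tilde{\cal M}(r_*),\ \min_{[r_*,r_+]}{\cal M}\Big\}.
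\end{equation}
Choose $R_1>\max\{r_h,r_+\}$ with $n_0<0$ on $[R_1,\infty)$, and put $R_2=R_1+1$
and $b=2K$. For small $\varepsilon$ the conditions (\ref{hyp}) hold. Since
$r_c<R_1$, the estimates (\ref{est}) cover the whole exterior.

Suppose that $r_h<r_*$ and $M_{\rm c}<M<M_1$. We have
$\tilde{\cal M}(r_h)<M<\tilde{\cal M}(r_*)$, so on $[r_h,r_*]$ the function $N_0$
first rises and then falls. It is positive on $[r_*,r_+]$, and hence on
$(r_h,r_+]$. Moreover $N_0'(r_*)<0<N_0'(r_+)$, and $f=N_0+rN_0'>0$ at $r_+$. As in
Section~\ref{above}, Statements~1 and~2 show that for small $\Psi_0$ a regular
exterior exists, and that every such exterior has a fold. These conditions can
be met: the values of $Q$, $K$ and $r_h$ in Section~\ref{above} satisfy them.

Conversely, suppose that there are folds for a sequence $\Psi_0\to0$. At the
bottom of each fold $k=0$ and $W_r\le0$. By (\ref{est}), a limit point $r_{\rm s}$
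of these radii satisfies
\[
\tilde{\cal M}(r_{\rm s})=M>\tilde{\cal M}(r_h),\qquad W_0'(r_{\rm s})\le0,\qquad
N_0(r_{\rm s})\ge0 .
\]
The function $\tilde{\cal M}$ decreases on $(0,r_-]$ and on $[r_*,r_+]$, so
$r_h<r_*\le r_{\rm s}\le r_+$. On $[r_*,r_+]$ the minimum of $N_0$ is attained at
$r_{\rm s}$. It follows that $M_{\rm c}\le M\le M_1$.

\subsection{Summary of the Results}

\noindent
\textbf{Theorem.} \emph{Let $\Lambda$, $m_{\rm A}$, $\Psi_0$ be arbitrary positive
constants, $\lambda=\Lambda/m_{\rm A}^2\Psi_0^2$, and let $\chi_{\rm c}(\lambda)$
be given by (\ref{chic}).}
\begin{enumerate}
\item \emph{For every $\chi>\chi_{\rm c}(\lambda)$ there is a regular exterior
with the charge ratio $\chi$ that has a fold. Such exteriors exist for an open
set of the charges and of the horizon radius.}
\item \emph{If $\lambda\le1$ and $\chi\le\chi_{\rm c}(\lambda)$, no regular
exterior has a fold. If $\chi\le2$, the same is true for every $\lambda$.}
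\item \emph{Fix $\lambda$, $Q$, $\chi>\chi_{\rm c}$ and $r_h$ with $f(r_h)>0$. For
all sufficiently small $\Psi_0$, a regular exterior with a fold exists if
$r_h<r_*$ and $M_{\rm c}<M<M_1$. There is none if $r_h\ge r_*$, or if $M$ lies
outside $[M_{\rm c},M_1]$.}
\item \emph{In every regular exterior with $K\ne0$, the axion field is strictly
monotonic and the electric field has no zeros.}
\end{enumerate}

\section{Discussion}\label{s5}

Once the axion gravitates, a fold no longer needs a naked singularity. The
mechanism can be read from $k'=\sigma({\cal E}/r^2-r^2{\cal V})$. Near the black
hole the magnetic field holds the axion away from its vacuum value, and its
potential energy gives the repulsion that builds the barrier. Farther out the
axion relaxes, and the unscreened electric field restores the attraction. The
cosmological constant then forms the outer maximum. The matter that does this is
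minimally coupled to gravity and obeys the dominant energy condition.

For $\Lambda\le m_{\rm A}^2\Psi_0^2$ the criterion is exact: black holes with a
fold and a given charge ratio exist if and only if
\begin{equation}
\frac{K^2}{Q^2}>\inf_{0<y<1}\frac{(1-\lambda y)(1+y)^2}{y(1-y)} .
\end{equation}
The constants of the theory enter only through $\lambda$. The condition
$\lambda\le1$ says that the dark energy density does not exceed the axion
potential energy at $\phi=1$. For the observed $\Lambda$ it holds, for example,
whenever $m_{\rm A}\ge10^{-22}$~eV and $\Psi_0\ge10^{10}$~GeV. The universal
bound $\chi>2$ is optimal, because $\chi_{\rm c}(1)=2$. The heavy-axion limit
also shows that the static spheres of the quasi-topological metric, which were
found for $\Lambda=0$ in~\cite{Wei}, have counterparts in exact solutions of the
axion model with $\Lambda>0$.

The axion profile itself does not inherit the fold if it is regular on both
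horizons. The double electric layer of~\cite{BG} requires an axion that diverges
on the cosmological horizon. For the quadratic potential, the signature of a
regular fold is therefore the stable static sphere, with no reversal of the
electric field.

We have considered metrics of the form (\ref{metric}) with nondegenerate
horizons. The range $\lambda>1$, $2<\chi\le\chi_{\rm c}(\lambda)$ remains
undecided. We have not studied the uniqueness or the dynamical stability of the
black holes; the stability mentioned above refers to neutral test particles.

\end{document}
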